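# Sites for $(\infty,2)$-topoi and compactly assembled categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a theory of sites for the $(\infty,2)$-topoi of Abellán and Martini. In an *oriented site*, the covering sieves consist of 2-morphisms. We show that the hypersheaves on an oriented site form an $(\infty,2)$-topos, and that oriented topologies classify the hypercomplete subtopoi of a presheaf $(\infty,2)$-topos. Thus an $(\infty,2)$-topos comes from an oriented site precisely when it satisfies a directed form of Whitehead's theorem, and this condition can always be enforced by a localisation. We then prove that the $(\infty,2)$-category of compactly assembled $\infty$-categories is an $(\infty,2)$-topos. Its site has one object, whose endomorphisms are the little intervals. This $(\infty,2)$-topos has no points, and it admits no morphism to a non-trivial left exact localisation of presheaves, even after hypercompletion of the latter.

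## 1. Introduction

### Motivation

Grothendieck topoi can be written down: every site gives a topos, and every topos has a site. In the homotopical setting, Toën and Vezzosi proved that the topologies on a small $(\infty,1)$-category correspond bijectively to the hypercomplete left exact localisations of its presheaves [TV].

Abellán and Martini [AM] define an $(\infty,2)$-topos as a presentable $(\infty,2)$-category in which fibrations satisfy descent, and they propose these as universes for synthetic category theory. Their Giraud theorem identifies $(\infty,2)$-topoi with the accessible localisations of $\mathrm{Cat}$-valued presheaves whose reflection preserves oriented pullbacks. It does not say what these localisations are, or how to construct one. The known 2-dimensional sites, which go back to Street [St], give reflections that preserve all finite limits. However, [AM] observes that idempotent completion preserves oriented pullbacks without being left exact.

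This leaves two basic questions. Is there a notion of site for $(\infty,2)$-topoi? Is the splitting of idempotents all that separates them from left exact localisations? We show that the first answer is yes and the second is no.

### Oriented sites

Let $\mathbb S$ be a small $(\infty,2)$-category. An *ideal* of $s\in\mathbb S$ is a collection of 2-morphisms $\alpha\colon k\Rightarrow l$, with $k,l\colon t\to s$, that is closed under precomposition with maps $t'\to t$ and under vertical composition on either side. Ideals can be pulled back along 2-morphisms. An *oriented topology* is a choice of covering ideals that satisfies Grothendieck's three axioms for this pullback.

A 2-morphism $\alpha$ thickens a section $b$ of a presheaf to an arrow $bk\to bl$. A map of presheaves is locally dense if, after such thickenings, every section factors through its image. Covering ideals need not contain any identity 2-morphisms, and this is the source of new examples. *Hypersheaves* are the presheaves that are local with respect to the locally dense and locally fully faithful maps.

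On the intrinsic side, every map $f\colon x\to y$ in an $(\infty,2)$-topos has an *oriented diagonal* $\Delta f\colon x^{[1]}\to x\downarrow_y x$. We call $f$ *$\infty$-connective* if all the maps $\Delta^nf$ are dense (Definition 2.1.2). The topos is *hypercomplete* if its $\infty$-connective maps are equivalences.

**Theorem 1.** *For every oriented topology $\tau$ on $\mathbb S$, the hypersheaves form a subtopos $\widehat{\mathrm{Sh}}(\mathbb S,\tau)\subset\mathrm{PSh}(\mathbb S)$. This defines an order-reversing bijection between oriented topologies on $\mathbb S$ and hypercomplete subtopoi of $\mathrm{PSh}(\mathbb S)$.*

**Theorem 2.** *An $(\infty,2)$-topos is of the form $\widehat{\mathrm{Sh}}(\mathbb S,\tau)$ if and only if it is hypercomplete. In any $(\infty,2)$-topos $\mathbb C$, the objects that are local with respect to the $\infty$-connective maps form a hypercomplete $(\infty,2)$-topos $\widehat{\mathbb C}$, and the reflection $\mathbb C\to\widehat{\mathbb C}$ is a morphism of $(\infty,2)$-topoi.*

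Hypercompletion also splits idempotents: the hypercompletion of $\mathrm{Cat}$ is the $(\infty,2)$-category $\mathrm{Cat}^{\mathrm{idem}}$ of idempotent complete categories. As in [TV], the classification is up to hypercompletion. We do not classify the subtopoi that share a given topology.

### Compactly assembled categories

Compactly assembled $\infty$-categories are the retracts of Ind-completions. They include the dualizable stable categories on which Efimov's continuous $K$-theory is defined [Ef]. Let $\mathrm{CompAss}$ be the $(\infty,2)$-category that they form with strongly continuous functors.

Let $E$ be the ordered monoid of increasing affine embeddings $(0,1]\to(0,1]$, and let $BE$ be the associated 2-category with one object. Call an ideal covering if it contains every 2-morphism $k\le l$ for which the image of $k$ lies strictly to the left of the image of $l$, with a gap between them. This defines an oriented topology $\tau_E$.

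**Theorem 3.** *There is an equivalence $\mathrm{CompAss}\simeq\widehat{\mathrm{Sh}}(BE,\tau_E)$. In particular, $\mathrm{CompAss}$ is an $(\infty,2)$-topos. Its oriented pullbacks are the usual comma categories.*

All of the synthetic category theory of [AM] therefore applies to compactly assembled categories. Their fibrations satisfy descent, are exponentiable and have classifying objects, and there are internal Kan extensions and an internal Yoneda embedding. This example is out of reach of ordinary sites:

**Theorem 4.** *Let $\mathbb D$ be an accessible left exact localisation of a presheaf $(\infty,2)$-topos, or the hypercompletion of one. If there is a morphism of $(\infty,2)$-topoi $\mathrm{CompAss}\to\mathbb D$, then $\mathbb D$ is trivial. In particular, $\mathrm{CompAss}$ is not of this form, and it has no morphism to $\mathrm{Cat}$ or to $\mathrm{Cat}^{\mathrm{idem}}$.*

### Relation to previous work

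**Sites.** Theorem 1 is modelled on [TV]; see also [HTT, §6.5.2] and [ABFJ]. The 2-sites of [St] and [BG] have covering families of 1-morphisms. Loubaton [Lo] works towards higher topos theory through effective congruences; we do not use his results.

**Ideals.** Kelly and Lawvere [KL] classify the essential subtopoi of a presheaf topos by idempotent ideals of morphisms, and Smyth [Sm] presents continuous posets by interpolative relations. These are antecedents of our covering ideals. The idempotent $V$ of §5.3 plays the role of the idempotent ideal in almost mathematics.

**Compactly assembled categories.** The notion is due to Johnstone and Joyal [JJ] and, for $\infty$-categories, to Lurie [SAG] and Anel and Lejay [AL]. See [AB] for an $(\infty,2)$-categorical treatment. Presentability theorems for such categories are due to Ramzi [Ra] and Efimov [Ef]. Efimov's Urysohn lemma says that a half-open interval generates $\mathrm{CompAss}$ under colimits. We take the idea of probing by intervals from there, and Proposition 5.3.3 refines that lemma. The contents of §5.1 are known [Ef, KNP, Ra]; we include proofs in the form we need.

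### Structure of the paper

Section 2 introduces ideals and correspondences of presheaves. In Section 3 we construct the topos of hypersheaves on an oriented site. In Section 4 we attach a topology to every subtopos and prove Theorems 1 and 2. Section 5 contains the proofs of Theorems 3 and 4.

### A notational remark

From now on, "category", "2-category" and "2-topos" mean $(\infty,1)$-category, $(\infty,2)$-category and $(\infty,2)$-topos. We write $\mathcal S$ for the category of spaces and $\mathrm{PSh}(\mathbb S)$ for the 2-category of functors $\mathbb S^{\mathrm{op}}\to\mathrm{Cat}$. Objects of $\mathbb S$ are identified with representable presheaves. Limits and colimits are conical unless stated otherwise.

## 2. Preliminaries

### 2.1. 2-Topoi

For a cospan $a\to c\leftarrow b$ in a 2-category, $a\downarrow_c b$ denotes the oriented pullback, or comma object, and $c^{[1]}=c\downarrow_c c$. We use the following description of 2-topoi.

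**Theorem 2.1.1** ([AM, Theorem 7.4.1]). *A 2-category is a 2-topos if and only if it is equivalent to a reflective full sub-2-category of $\mathrm{PSh}(\mathbb S)$, for some small $\mathbb S$, whose inclusion is accessible and whose reflection preserves oriented pullbacks.*

We call such a sub-2-category a *subtopos*. A *morphism of 2-topoi* is a left adjoint that preserves oriented pullbacks and the terminal object. We also use that the objects of $\mathrm{PSh}(\mathbb S)$ that are local with respect to a set of maps form a reflective sub-2-category with accessible inclusion [AM, Proposition 5.1.6].

**Definition 2.1.2.** Let $f\colon x\to y$ be a map in a 2-topos. Its *oriented diagonal* is the canonical map $\Delta f\colon x^{[1]}\to x\downarrow_y x$. Let
$$c_f\colon (y\downarrow_y x)\downarrow_y y\longrightarrow y^{[1]}$$
be the map that composes $y_0\to fx_0\to y_1$. We say that $f$ is

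- a *cover* if every fully faithful map $z\to y$ through which $f$ factors is an equivalence;
- *dense* if $c_f$ is a cover;
- *$\infty$-connective* if $\Delta^nf$ is dense for all $n\ge0$.

A 2-topos is *hypercomplete* if all of its $\infty$-connective maps are equivalences.

A map $f$ is fully faithful if and only if $\Delta f$ is invertible. Hence morphisms of 2-topoi preserve fully faithful maps. We call the fully faithful maps in $\mathrm{PSh}(\mathbb S)$ *full subobjects*. They are given by full replete subcategories that are stable under restriction.

**Lemma 2.1.3.** *Let $F\colon\mathbb C\to\mathbb D$ be a morphism of 2-topoi.*

1. *A fully faithful map with a section is an equivalence. Hence maps with a section are covers. Objectwise essentially surjective maps of presheaves are covers as well.*
2. *$F$ preserves covers.*
3. *If $\mathbb C=\mathrm{PSh}(\mathbb S)$, then $F$ inverts a full subobject $U\subset Y$ if and only if $Fy$ factors through $FU$ for every $s\in\mathbb S$ and every $y\colon s\to Y$.*

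*Proof.* Part (1) is immediate. Let $G$ be the right adjoint of $F$; it preserves fully faithful maps.

For (2), let $g\colon a\to b$ be a cover, and suppose that $Fg$ factors through a fully faithful map $z\to Fb$. Then $g$ factors through the fully faithful map $b\times_{GFb}Gz\to b$, which is therefore invertible. By adjunction, $z\to Fb$ has a section.

In (3), the condition says that the unit $Y\to GFY$ lands in the full subobject $GFU$. This means that $FU\to FY$ has a section. ∎

### 2.2. Ideals

Fix a small 2-category $\mathbb S$ and a presheaf $Y$. For $y\in Y(s)$ and $k\colon t\to s$, we write $yk\in Y(t)$ for the restriction. A 2-morphism $\alpha\colon k\Rightarrow l$ induces a morphism $y\alpha\colon yk\to yl$. For $u\colon y\to y'$ in $Y(s)$, put
$$u*\alpha=(ul)\circ(y\alpha)\simeq(y'\alpha)\circ(uk)\colon\ yk\to y'l .$$
For representable $Y$, this is horizontal composition. We have
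$$(u*\alpha)*\beta\simeq u*(\alpha*\beta),\qquad (v\circ u\circ w)*\alpha\simeq(vl)\circ(u*\alpha)\circ(wk).$$

**Definition 2.2.1.** An *ideal* of $Y$ is a full subobject $U\subset Y^{[1]}$ such that each $U(s)$ is closed under composition, on either side, with arbitrary morphisms of $Y(s)$. For a morphism $u$ of $Y(s)$, we obtain an ideal
$$u^*U=\{\alpha\mid u*\alpha\in U\}$$
of $s$. For $f\colon A\to B$, we let $I_f$ be the ideal of those morphisms of $B$ that factor through an object of the form $fa$.

If $u\in U$, then $u^*U$ is the maximal ideal $s^{[1]}$.

### 2.3. Correspondences

Let $\mathrm{Corr}$ be the category of presheaves over the constant presheaf $[1]$. Taking fibres over $0$ and $1$ gives a functor $\partial$ to pairs of presheaves. We write $\mathrm{Corr}(A,B)$ for its fibres. For $P\in\mathrm{Corr}(A,B)$, $a\in A(s)$ and $b\in B(s)$, let $P(a,b)$ be the space of morphisms $a\to b$ in $P(s)$. When $\mathbb S$ is a point, this identifies $\mathrm{Corr}(A,B)$ with $\mathrm{Fun}(A^{\mathrm{op}}\times B,\mathcal S)$, compatibly with restriction [AF].

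The functor $\partial$ has a fully faithful left adjoint $A\sqcup B$ and a fully faithful right adjoint $A\star B$, both formed objectwise. It is therefore a cartesian and cocartesian fibration. For $f\colon A\to A'$ and $g\colon B\to B'$, *restriction* and *extension* are given by
$$(f,g)^*Q=Q\times_{A'\star B'}(A\star B),\qquad (f,g)_!P=P\sqcup_{A\sqcup B}(A'\sqcup B').$$

These operations, as well as limits and colimits in the presentable categories $\mathrm{Corr}(A,B)$, commute with evaluation at each $s$. There they become restriction, left Kan extension, limits and colimits of space-valued functors. In particular, restriction preserves colimits, and operations in the first variable commute with operations in the second. We abbreviate $f^*=(f,1)^*$ and $f_!=(f,1)_!$.

Put $h_A=A\times[1]$, so that $h_A(a,a')=\mathrm{Map}(a,a')$. A map $f\colon A\to B$ induces
$$\eta_f\colon h_A\to(f,f)^*h_B .$$
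Left Kan extension preserves representables, so $f_!h_A\simeq(1,f)^*h_B$. Under this equivalence, $\eta_f$ is the unit of $f_!\dashv f^*$ at $h_A$.

**Lemma 2.3.1.** *Let $Z$ be a presheaf.*

1. *The objects $(1,z)_!(1,a)^*h_A$, for $(a,z)\colon s\to A\times Z$, generate $\mathrm{Corr}(A,Z)$ under colimits.*
2. *The functor $\mathrm{Corr}(-,Z)$ carries colimits to limits.*

*Proof.* The object in (1) is $(a,z)_!h_s$, which corepresents $P\mapsto P(a,z)$. These functors are jointly conservative.

For (2), let $u_i\colon A_i\to A$ be a colimit cone. The functor $\mathrm{Corr}(A,Z)\to\lim\mathrm{Corr}(A_i,Z)$ has the left adjoint $(P_i)\mapsto\operatorname{colim}u_{i!}P_i$. Both adjoints commute with evaluation at $s$. There they are inverse equivalences, since $\mathrm{Fun}((-)^{\mathrm{op}}\times Z(s),\mathcal S)$ carries colimits to limits. ∎

**Construction 2.3.2.** Let $\mathcal T\subset\mathrm{Corr}$ be the full subcategory on the objects $h_s=s\times[1]$. A morphism $h_t\to h_s$ is a 2-morphism between two maps $t\to s$, and composition is given by $*$. Let
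$$N\colon\mathrm{Corr}\to\mathrm{Fun}(\mathcal T^{\mathrm{op}},\mathcal S)$$
be the restricted Yoneda embedding. Thus $N(P)(s)$ is the space of triples $(a,b,p)$ with $p\in P(a,b)$, and $\alpha$ acts by $p\mapsto p*\alpha$. The functor $N$ preserves limits and filtered colimits.

## 3. Oriented sites

In §3.1 we define oriented topologies and relate them to ordinary topologies on $\mathcal T$. This lets us localise the categories of correspondences in §3.2. In §3.3 we show that a map of presheaves is a weak equivalence precisely when it induces equivalences on these localisations, and we deduce that hypersheaves form a 2-topos.

### 3.1. Oriented topologies

**Definition 3.1.1.** An *oriented topology* $\tau$ on $\mathbb S$ assigns to each object $s$ a set of ideals of $s$, called *covering*, subject to the following axioms.

- **(T1)** The maximal ideal is covering.
- **(T2)** If $U$ covers $s$ and $\alpha$ is a 2-morphism between maps $t\to s$, then $\alpha^*U$ covers $t$.
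- **(T3)** If $U$ covers $s$, and $V$ is an ideal of $s$ such that $\alpha^*V$ is covering for all $\alpha\in U$, then $V$ is covering.

The pair $(\mathbb S,\tau)$ is an *oriented site*.

If $\mathbb S$ is a category, this is the usual notion of a Grothendieck topology. We fix an oriented site for the rest of this section. By (T1) and (T3), an ideal that contains a covering ideal is covering.

**Lemma 3.1.2.** *If $U$ and $U'$ cover $s$, then so does the ideal $U'\circ U$ of vertical composites $\alpha'\circ\alpha$ with $\alpha\in U$ and $\alpha'\in U'$.*

*Proof.* Let $\alpha'\colon k\Rightarrow l$ be in $U'$, and let $\beta\colon m\Rightarrow n$ be in $\mathrm{id}_k^*U$. Then $\alpha'*\beta=(\alpha'n)\circ(k\beta)$ lies in $U'\circ U$. So $\alpha'^*(U'\circ U)$ is covering, and (T3) applies. ∎

Every ideal is a sieve in $\mathcal T$. For a sieve $R$, write $\langle R\rangle$ for the ideal that it generates.

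**Lemma 3.1.3.** *The sieves $R$ for which all the ideals $\langle\gamma^*R\rangle$ are covering form a Grothendieck topology $\bar\tau$ on $\mathcal T$. An ideal belongs to $\bar\tau$ if and only if it belongs to $\tau$.*

*Proof.* Only the local character of $\bar\tau$ needs an argument. Let $R\in\bar\tau$, and let $R'$ be a sieve with $\alpha^*R'\in\bar\tau$ for all $\alpha\in R$. These hypotheses are stable under pullback, so it suffices to show that $\langle R'\rangle$ is covering. An element of $\langle R\rangle$ has the form $\alpha''\circ\alpha\circ\alpha'$ with $\alpha\in R$, and
$$(\alpha''\circ\alpha\circ\alpha')^*\langle R'\rangle\supset\alpha^*\langle R'\rangle\supset\langle\alpha^*R'\rangle .$$
Now apply (T3). ∎

### 3.2. Local equivalences of correspondences

**Definition 3.2.1.** A map $\varphi\colon P\to Q$ in $\mathrm{Corr}(A,B)$ is *locally surjective* if, for all $s$, $a\in A(s)$, $b\in B(s)$ and $q\in Q(a,b)$, the ideal
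$$\{\alpha\mid q*\alpha\text{ lies in the image of }\varphi\}$$
is covering. Write $\delta\varphi\colon P\to P\times_QP$ for the diagonal. We call $\varphi$ a *local equivalence* if $\delta^n\varphi$ is locally surjective for all $n\ge0$.

Let $\mathcal B$ be the $\infty$-topos of hypersheaves on $(\mathcal T,\bar\tau)$. Hypersheafification inverts exactly those maps all of whose iterated diagonals are locally surjective [HTT, §§6.5.1, 6.5.2]. By Lemma 3.1.3, $\varphi$ is therefore a local equivalence if and only if $N(\varphi)$ becomes invertible in $\mathcal B$.

Recall that a class of maps is *strongly saturated* if it satisfies two-out-of-three and is closed under pushouts and under colimits in the arrow category.

**Proposition 3.2.2.** *The local equivalences in $\mathrm{Corr}(A,B)$ form a strongly saturated class of small generation. They are preserved by restriction and by extension.*

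*Proof.* The functor $N$ turns restriction into base change, and hypersheafification is left exact. So restriction preserves local equivalences.

For $P\in\mathrm{Corr}$, define a simplicial presheaf on $\mathcal T$ by
$$P^\sharp_n(s)=\coprod_{[n]\to[1]}\mathrm{Map}_{\mathrm{Corr}}\big(h_s\times_{[1]}[n],\,P\big).$$
Its value at $s$ is the complete Segal space of $P(s)$. Hence $P\mapsto P^\sharp$ is a colimit-preserving functor $\mathrm{Corr}\to\mathrm{Fun}(\mathcal T^{\mathrm{op}},\mathrm{Cat})$. Levelwise hypersheafification preserves complete Segal objects, and it is left adjoint to their inclusion. Composing the two, we get a colimit-preserving functor
$$\Psi\colon\mathrm{Corr}\to\mathrm{Cat}(\mathcal B)$$
to complete Segal objects in $\mathcal B$.

Let $\varphi$ be a map in $\mathrm{Corr}(A,B)$. Then $\varphi^\sharp_0$ is invertible, and $\varphi^\sharp_1$ is the coproduct of $N(\varphi)$ with two equivalences. So $\varphi$ is a local equivalence if and only if $\Psi(\varphi)$ is invertible.

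Extensions are pushouts, so they preserve this condition. Moreover, $\Psi$ induces a colimit-preserving functor $\mathrm{Corr}(A,B)\to\mathrm{Cat}(\mathcal B)_{\Psi(A\sqcup B)/}$ of presentable categories. The maps inverted by such a functor form a strongly saturated class of small generation [HTT, 5.5.4.16]. ∎

Let $\mathrm{Corr}_\tau(A,B)\subset\mathrm{Corr}(A,B)$ be the reflective subcategory of local objects. Restriction preserves local objects, because its left adjoint preserves local equivalences. It therefore commutes with the reflections.

**Corollary 3.2.3.** *The functor $\mathrm{Corr}_\tau(-,Z)$ carries colimits to limits.*

*Proof.* By Lemma 2.3.1, it suffices to show that $P\in\mathrm{Corr}(\operatorname{colim}A_i,Z)$ is local if its restrictions to the $A_i$ are local. In that case, the map from $P$ to its reflection is inverted by all of these restrictions, and they are jointly conservative. ∎

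### 3.3. Hypersheaves

**Definition 3.3.1.** A map of presheaves $f\colon A\to B$ is

- *$\tau$-dense* if the ideal $\{\alpha\mid b\alpha\in I_f\}$ is covering for all $s$ and all $b\in B(s)$;
- *locally fully faithful* if $\eta_f$ is a local equivalence;
- a *weak equivalence* if it has both properties.

We write $W_\tau$ for the class of weak equivalences. The *hypersheaves* are the $W_\tau$-local presheaves. They span a full sub-2-category $\widehat{\mathrm{Sh}}(\mathbb S,\tau)$.

Since $u*\alpha=(ul)\circ(b\alpha)$ for $u\colon b\to b'$, the map $f$ is $\tau$-dense if and only if all the ideals $u^*I_f$ are covering.

**Example 3.3.2.** Suppose that only the maximal ideals are covering. Then the weak equivalences are the maps that are objectwise fully faithful and surjective up to retracts. The hypersheaves are the presheaves of idempotent complete categories.

**Proposition 3.3.3.** *A map $f\colon A\to B$ is a weak equivalence if and only if*
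$$f^*\colon\mathrm{Corr}_\tau(B,Z)\to\mathrm{Corr}_\tau(A,Z)$$
*is an equivalence for every presheaf $Z$.*

*Proof.* Both $f_!$ and $f^*$ preserve local equivalences. The condition therefore says that all units and counits of $f_!\dashv f^*$ are local equivalences.

Suppose that it holds. The unit at $h_A$ is $\eta_f$, so $f$ is locally fully faithful. The counit at $h_B$ has image $I_f$, so $f$ is $\tau$-dense.

Conversely, let $f$ be a weak equivalence. The unit at $(1,z)_!(1,a)^*h_A$ is $(1,z)_!(1,a)^*\eta_f$, which is a local equivalence by Proposition 3.2.2. Since $f_!$ and $f^*$ preserve colimits, Lemma 2.3.1 shows that every unit is a local equivalence. By the triangle identity, it remains to show that $f^*$ reflects local equivalences. As $f^*$ commutes with diagonals, it is enough that it reflects local surjections.

Let $\varphi\colon P\to Q$ be a map in $\mathrm{Corr}(B,Z)$ such that $f^*\varphi$ is locally surjective. Given $q\in Q(b,z)$, let $V$ be the ideal of those $\alpha$ for which $q*\alpha$ lies in the image of $\varphi$.

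For $\alpha\colon k\Rightarrow l$ in a covering ideal, $b\alpha$ factors as $bk\xrightarrow{c}fa\to bl$. Then $q*\alpha=q'\circ c$ for some $q'\in Q(fa,zl)$. For $\beta\colon m\Rightarrow n$ in a further covering ideal, $q'*\beta$ lies in the image of $\varphi$. Hence so does
$$(q*\alpha)*\beta=(q'*\beta)\circ(cm).$$
Thus $\alpha^*V$ is covering, and $V$ is covering by (T3). ∎

**Corollary 3.3.4.** *The class $W_\tau$ is strongly saturated and of small generation.*

*Proof.* It is strongly saturated by Proposition 3.3.3 and Corollary 3.2.3. Let $N(I_f)\subset N(h_B)$ be the subpresheaf of morphisms that lie in $I_f$. Then $f\in W_\tau$ if and only if both $N(\eta_f)$ and $N(I_f)\to N(h_B)$ become invertible in $\mathcal B$. These two maps preserve filtered colimits as functors of $f$. So $W_\tau$ is an accessible subcategory of the arrow category [HTT, 5.4.6.6]. In particular, it is generated under colimits by a set. ∎

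**Proposition 3.3.5.** *Weak equivalences are closed under oriented pullbacks.*

*Proof.* Consider a map of cospans from $A\xrightarrow{p}C\xleftarrow{q}B$ to $A'\xrightarrow{p}C'\xleftarrow{q}B'$. Suppose that its three components, which we all denote by $f$, are weak equivalences. Let $g\colon M\to M'$ be the induced map of oriented pullbacks.

Writing $[1]\times[1]$ as a union of two triangles gives the natural formula
$$\mathrm{Map}\big((a,b,\phi),(a_1,b_1,\phi_1)\big)\simeq\mathrm{Map}(a,a_1)\times_{\mathrm{Map}(pa,qb_1)}\mathrm{Map}(b,b_1).\tag{$*$}$$
It exhibits $N(\eta_g)$ as a fibre product of base changes of the three maps $N(\eta_f)$. Hence $g$ is locally fully faithful.

To prove density, let $x=(a',b',\phi)\in M'(s)$, and put $V=\{\alpha\mid x\alpha\in I_g\}$. The ideals
$$U=\{\alpha\mid a'\alpha\in I_f\},\qquad U'=\{\alpha\mid b'\alpha\in I_f\}$$
are covering. By Lemma 3.1.2 and (T3), it suffices to show that $\alpha^*V$ is covering whenever $\alpha$ is the composite of some $\alpha_1\colon k\Rightarrow h$ in $U$ and some $\alpha_2\colon h\Rightarrow l$ in $U'$.

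Choose factorisations $a'k\to fa\to a'h$ and $b'h\to fb\to b'l$. Objectwise, $M'\to A'$ is a cartesian fibration and $M'\to B'$ is a cocartesian fibration. So $x\alpha_1$ factors through the cartesian lift $(fa,b'h,\cdot)\to xh$, and $x\alpha_2$ factors through the cocartesian lift $xh\to(a'h,fb,\cdot)$. The composite of these two lifts factors through $x_1=(fa,fb,\psi)$, where $\psi$ is the composite
$$pfa\to pa'h\to qb'h\to qfb.$$
Thus $x\alpha$ factors through $x_1$.

The map $C\to C'$ is locally fully faithful. So for $\beta\colon m\Rightarrow n$ in a covering ideal, $\psi*\beta$ lifts to a morphism $\tilde\psi\colon p(am)\to q(bn)$ in $C$. The morphism $x_1\beta$ factors through
$$(f(am),f(bn),\psi*\beta)=g(am,bn,\tilde\psi),$$
and hence so does $x(\alpha*\beta)$. Therefore $\alpha^*V$ is covering. ∎

**Theorem 3.3.6.** *The hypersheaves form a subtopos of $\mathrm{PSh}(\mathbb S)$. Its reflection $L_\tau$ inverts exactly the weak equivalences.*

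*Proof.* Products are oriented pullbacks over the terminal object, so $W_\tau$ is stable under $[1]\times-$. Being $W_\tau$-local can therefore be tested on mapping spaces or on mapping categories, with the same result. By Corollary 3.3.4, the hypersheaves form an accessible reflective sub-2-category whose reflection inverts exactly $W_\tau$ [HTT, 5.5.4.15].

For a cospan $A\to C\leftarrow B$, the map
$$A\downarrow_CB\to L_\tau A\downarrow_{L_\tau C}L_\tau B$$
is a weak equivalence by Proposition 3.3.5, and its target is a hypersheaf. So $L_\tau$ preserves oriented pullbacks. ∎

## 4. The classification of subtopoi

We first express weak equivalences in terms of oriented diagonals, which are preserved by every morphism of 2-topoi. We then attach a topology to each morphism out of $\mathrm{PSh}(\mathbb S)$ and deduce the classification.

### 4.1. Oriented diagonals

**Proposition 4.1.1.** *A map $f\colon A\to B$ lies in $W_\tau$ if and only if $\Delta^nf$ is $\tau$-dense for all $n\ge0$.*

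*Proof.* By Proposition 3.3.5, $W_\tau$ is stable under $\Delta$. This proves one implication. For the other, we show by induction on $n$, for all $f$ at once, that $\delta^n\eta_f$ is locally surjective if $\Delta^{n+1}f$ is $\tau$-dense.

Let $n=0$. View $u\colon fa\to fa'$ as an object $x$ of $A\downarrow_BA$. If $x\alpha$ factors through the image of $v\colon a_1\to a_2$, then $u*\alpha$ is the image of the composite $ak\to a_1\to a_2\to a'l$. This proves the case $n=0$.

For the inductive step, let $v\colon a_0\to a_1$ and $v'\colon a_0'\to a_1'$ be objects of $A^{[1]}$. By $(*)$, the map $\eta_{\Delta f}$ at $(v,v')$ is
$$\mathrm{Map}(a_0,a_0')\times_{\mathrm{Map}(a_0,a_1')}\mathrm{Map}(a_1,a_1')\longrightarrow\mathrm{Map}(a_0,a_0')\times_{\mathrm{Map}(fa_0,fa_1')}\mathrm{Map}(a_1,a_1').$$
So $N(\eta_{\Delta f})$ is a base change of $N(\delta\eta_f)$. Taking $v$ and $v'$ to be identities shows that the base change is along a map that is objectwise surjective on components. Hence $\delta^n\eta_{\Delta f}$ is locally surjective if and only if $\delta^{n+1}\eta_f$ is. Now apply the inductive hypothesis to $\Delta f$. ∎

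### 4.2. The topology of a morphism

Let $F\colon\mathrm{PSh}(\mathbb S)\to\mathbb D$ be a morphism of 2-topoi. Let $\tau_F$ consist of the ideals $U\subset s^{[1]}$ whose inclusion is inverted by $F$.

**Lemma 4.2.1.** *Let $U$ be an ideal of a presheaf $Y$. Then $F$ inverts $U\subset Y^{[1]}$ if and only if $u^*U\in\tau_F$ for every $s$ and every morphism $u$ of $Y(s)$.*

*Proof.* Regarded as a map $s\to Y^{[1]}$, a morphism $u$ factors through $u*-\colon s^{[1]}\to Y^{[1]}$. The latter map carries $u^*U$ into $U$. The "if" part thus follows from Lemma 2.1.3(3).

Conversely, suppose that $F$ inverts $U\subset Y^{[1]}$, and let $u\colon y\to y'$ be a morphism of $Y(s)$. Let $Q=s\downarrow_Ys$ be the oriented pullback of $y$ and $y'$, and let $j\colon s^{[1]}\to Q$ be given by $\alpha\mapsto u*\alpha$.

Put $Z(U)=(s\downarrow_YU)\downarrow_Ys$. Its objects are the chains $yk\to y_0\to y_1\to y'l$ whose middle arrow lies in $U$. Composition defines a map $Z(U)\to Q$, written $z\mapsto\bar z$. Put
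$$M(U)=s^{[1]}\downarrow_QZ(U).$$
Since $F$ preserves oriented pullbacks, it inverts $M(U)\to M(Y^{[1]})$.

An object of $M(Y^{[1]})$ consists of a 2-morphism $\alpha\colon k_0\Rightarrow l_0$, a chain $z$ as above, and a morphism $j(\alpha)\to\bar z$. This morphism has components $k_0\Rightarrow k$ and $l_0\Rightarrow l$. Let $\pi\colon M(Y^{[1]})\to s^{[1]}$ send such an object to the composite $\alpha'\colon k_0\Rightarrow l_0\Rightarrow l$.

The morphism $u*\alpha'$ is the composite $yk_0\to yk\xrightarrow{\bar z}y'l$, so $\pi$ carries $M(U)$ into $u^*U$. Moreover, $\pi$ has a section, obtained by taking $z$ to be $u*\alpha$ with identities on both sides. Hence the fully faithful map $F(u^*U)\to F(s^{[1]})$ has a section, and it is an equivalence. ∎

**Proposition 4.2.2.** *The collection $\tau_F$ is an oriented topology. For a map of presheaves $f$:*

1. *$Ff$ is dense if and only if $f$ is $\tau_F$-dense;*
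2. *$Ff$ is $\infty$-connective if and only if $f\in W_{\tau_F}$.*

*Proof.* Axiom (T1) is clear, and (T2) follows from Lemma 4.2.1. Let $U$ and $V$ be as in (T3). Each $\alpha\colon t\to U$ factors through $\alpha*-\colon t^{[1]}\to U$, which carries $\alpha^*V$ into $U\cap V$. By Lemma 2.1.3(3), $F$ inverts $U\cap V\subset U$. So $FV\to F(s^{[1]})$ has a section, and $V$ is covering.

For $f\colon A\to B$, the map $c_f$ is an objectwise essentially surjective map onto $I_f$, followed by the inclusion $I_f\subset B^{[1]}$. By Lemma 2.1.3, $c_{Ff}\simeq Fc_f$ is a cover if and only if $F$ inverts this inclusion. Now Lemma 4.2.1 gives (1). Since $F$ commutes with $\Delta$, part (2) follows from Proposition 4.1.1. ∎

**Lemma 4.2.3.** *For every oriented topology $\tau$, we have $\tau_{L_\tau}=\tau$.*

*Proof.* The inclusion $\iota$ of an ideal $U\subset s^{[1]}$ is fully faithful. So we must show that $\iota$ is $\tau$-dense if and only if $U\in\tau$.

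Suppose that $U\in\tau$, and let $\beta$ be an object of $s^{[1]}(t)$. The morphism $\beta\gamma$ of $s^{[1]}$ factors through the object $\beta*\gamma$. This object lies in $U$ whenever $\gamma$ is in the covering ideal $\beta^*U$. So $\iota$ is $\tau$-dense.

Conversely, apply density to the identity 2-morphism of $\mathrm{id}_s$. For $\alpha\colon k\Rightarrow l$ in a covering ideal, the morphism $\mathrm{id}_k\to\mathrm{id}_l$ of $s^{[1]}$ factors through an object of $U$. This implies $\alpha\in U$. ∎

### 4.3. Hypercompletion

*Proof of Theorems 1 and 2.* Theorem 3.3.6 provides the subtopos $\widehat{\mathrm{Sh}}(\mathbb S,\tau)$, and by Lemma 4.2.3 it determines $\tau$. Every map in it has the form $L_\tau f$. By Proposition 4.2.2, such a map is $\infty$-connective only if $f\in W_\tau$, in which case it is invertible. So $\widehat{\mathrm{Sh}}(\mathbb S,\tau)$ is hypercomplete.

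Now let $\mathbb C\subset\mathrm{PSh}(\mathbb S)$ be any subtopos, with reflection $L$, and put $\tau=\tau_L$. Equivalences are $\infty$-connective, so every map inverted by $L$ lies in $W_\tau$. Thus $\widehat{\mathrm{Sh}}(\mathbb S,\tau)\subset\mathbb C$.

By Proposition 4.2.2, the $\infty$-connective maps of $\mathbb C$ are exactly the maps $Lf$ with $f\in W_\tau$. It follows that $\widehat{\mathbb C}=\widehat{\mathrm{Sh}}(\mathbb S,\tau)$. The reflection onto it is the restriction of $L_\tau$, which is a morphism of 2-topoi. If $\mathbb C$ is hypercomplete, then $\widehat{\mathbb C}=\mathbb C$.

This establishes the bijection. Both directions reverse inclusions by their definitions. Theorem 2 follows, because every 2-topos is a subtopos of some $\mathrm{PSh}(\mathbb S)$ by Theorem 2.1.1. ∎

**Corollary 4.3.1.** *Let $F\colon\mathrm{PSh}(\mathbb S)\to\mathbb D$ be a morphism to a hypercomplete 2-topos. Then $F$ factors through $L_\tau$ if and only if it inverts the covering ideals of $\tau$. For $\tau=\tau_F$, the induced morphism $\widehat{\mathrm{Sh}}(\mathbb S,\tau)\to\mathbb D$ is conservative.*

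*Proof.* By Proposition 4.2.2, $F$ inverts exactly $W_{\tau_F}$. This class contains $W_\tau$ if and only if $\tau\subset\tau_F$. ∎

## 5. The 2-topos of compactly assembled categories

After recalling compact morphisms in §5.1, we introduce the site in §5.2. In §5.3 we exhibit $\mathrm{CompAss}$ as a reflective sub-2-category of $\mathrm{PSh}(BE)$, and in §5.4 we identify the maps that the reflection inverts. Theorem 4 is proved in §5.5.

### 5.1. Compact morphisms

We call a functor *continuous* if it preserves filtered colimits.

**Definition 5.1.1.** A category $\mathcal M$ is *compactly assembled* if, for some small category $A_0$, there is a fully faithful functor $i\colon\mathcal M\to\mathrm{Ind}(A_0)$ with a continuous right adjoint $\rho$.

A morphism $x\to y$ is *compact* if, for every map from $y$ to a filtered colimit $\operatorname{colim}z_j$, the composite $x\to\operatorname{colim}z_j$ factors through some $z_j$.

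The 2-category $\mathrm{CompAss}$ consists of the compactly assembled categories, the continuous functors that preserve compact morphisms, and all natural transformations.

These are equivalent forms of the usual definitions [SAG, §21.1.2], [Ef]. In particular, the morphisms of $\mathrm{CompAss}$ are the strongly continuous functors.

**Lemma 5.1.2.** *Let $\mathcal M$, $i$ and $\rho$ be as above.*

1. *A morphism $u$ is compact if and only if $i(u)$ factors through an object of $A_0$.*
2. *Every compact morphism is a composite of two compact morphisms.*
3. *If $x_0\to x_1\to\cdots$ has compact transition maps and $(z_j)$ is a filtered diagram, then*
$$\lim_n\operatorname{colim}_j\mathrm{Map}(x_n,z_j)\simeq\mathrm{Map}(\operatorname{colim}x_n,\operatorname{colim}z_j).$$
4. *Let $\mathcal M'\subset\mathcal M$ be a full subcategory closed under filtered colimits. If every compact morphism factors through an object of $\mathcal M'$, then $\mathcal M'=\mathcal M$.*

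*Proof.* Given $y\in\mathcal M$, write $iy=\operatorname{colim}_{j\in J}a_j$, with $J$ a directed poset and $a_j\in A_0$. Then $y=\operatorname{colim}\rho a_j$, and the image of $\rho a_j\to y$ under $i$ factors through $a_j$.

(1) A compact morphism into $y$ factors through some $\rho a_j$. The converse holds because $i$ is fully faithful and continuous.

(2) Given $ix\to a\to iy$, the second map factors through some $i\rho a_j$. By (1), both $x\to\rho a_j$ and $\rho a_j\to y$ are compact.

(3) By (1), each map $\mathrm{Map}(x_{n+1},-)\to\mathrm{Map}(x_n,-)$ factors through a continuous functor $\mathrm{Map}(a,i-)$. Insert these functors into the two towers. The comparison map is an equivalence on the inserted terms.

(4) Fix $j$. The map $a_j\to iy$ factors through some $i\rho a_k$. By (2) and the hypothesis, $\rho a_k\to y$ factors as $\rho a_k\to m\to y$, where $m\in\mathcal M'$ and $m\to y$ is compact. So $im\to iy$ factors through some $a_{j'}$. Since $a_j$ is compact, we may increase $j'$ so that $a_j\to im\to a_{j'}$ is the transition map.

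The poset $J$ is the directed union of its countable directed subsets $J'$ that are closed under $j\mapsto j'$. Each $J'$ has a cofinal sequence whose transition maps factor through $i\mathcal M'$. Hence $\operatorname{colim}_{J'}a_j$ lies in $i\mathcal M'$, and so does the filtered colimit $iy$ of these objects. ∎

**Definition 5.1.3.** A *path* in $\mathcal M$ is a functor $\gamma\colon(0,1]\to\mathcal M$ such that $\gamma(t)\simeq\operatorname{colim}_{s<t}\gamma(s)$ for all $t$, and $\gamma(s)\to\gamma(t)$ is compact for all $s<t$.

Each $i\gamma(t)$ is a sequential colimit of objects of $A_0$. So the paths span an essentially small full subcategory $R\mathcal M$ of $\mathrm{Fun}((0,1],\mathcal M)$.

**Lemma 5.1.4.** *Every compact morphism factors through $\gamma(1)$ for some path $\gamma$.*

*Proof.* Repeated use of Lemma 5.1.2(2) extends a compact morphism $x_0\to x_1$ to a diagram $(x_d)$ indexed by the dyadic rationals in $[0,1]$, with compact transition maps. Put $\gamma(t)=\operatorname{colim}_{d<t}x_d$. ∎

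### 5.2. The site of little intervals

An element $e\in E$ is a map $e(x)=e^-+(e^+-e^-)x$ with $0\le e^-<e^+\le1$. Multiplication in $E$ is composition, and the order is pointwise. Thus $k\le l$ if and only if $k^-\le l^-$ and $k^+\le l^+$. We write $k\prec l$ if $k^+<l^-$.

A presheaf on $BE$ is a small category with a right action of the monoidal poset $E$. The representable presheaf is $E$ itself. The pairs $k\prec l$ form an ideal $\Sigma\subset E^{[1]}$.

**Lemma 5.2.1.** *The ideals that contain $\Sigma$ form an oriented topology $\tau_E$.*

*Proof.* If $k\le l$ and $m\prec n$, then $km\prec ln$. This gives (T2). For (T3), let $U$ be an ideal with $\alpha^*U\supset\Sigma$ for all $\alpha\in\Sigma$, and let $k\prec l$. Choose $k\prec k'\prec l'\prec l$ and $m\prec n$. Then $(k'm\le l'n)$ lies in $U$. Since $k\le k'm$ and $l'n\le l$, so does $(k\le l)$. ∎

For this topology, a condition holds locally precisely when it holds after thickening along every pair $k\prec l$.

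The monoidal poset $E$ acts on $R\mathcal M$ by precomposition. More precisely, the map $E\to(0,1]$ given by $e\mapsto e^+$ has a fully faithful left adjoint. Restriction along it therefore identifies $R\mathcal M$ with a full subobject of the coinduced presheaf $\mathrm{Fun}(E,\mathcal M)$, naturally in $\mathcal M$. This defines a 2-functor
$$R\colon\mathrm{CompAss}\to\mathrm{PSh}(BE).$$

### 5.3. Realisation

Let $A\in\mathrm{PSh}(BE)$. Since $\mathrm{Ind}$ preserves finite products, $\mathrm{Ind}(E)$ acts on $\mathrm{Ind}(A)$, continuously in each variable. Here $\mathrm{Ind}(E)$ is the monoidal poset of directed down-sets $D\subset E$, and $xD=\operatorname{colim}_{e\in D}xe$. For $t\in(0,1]$, put
$$T_t=\{e\mid e^+\le t\},\qquad V_t=\{e\mid e^+<t\},\qquad T=T_1,\qquad V=V_1 .$$
The following relations in $\mathrm{Ind}(E)$ are immediate:
$$eT=T_{e^+},\qquad eV=V_{e^+},\qquad 1\le T,\qquad TT=T,\qquad VV=VT=TV=V,$$
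$$V_s\le T_s\le V_t\ \text{ for }s<t,\qquad V_t=\bigcup_{s<t}V_s,\qquad k\le V_t\le l\ \text{ for }k^+<t\le l^- .$$

It follows that $x\mapsto xT$ is a continuous localisation of $\mathrm{Ind}(A)$. On its image $\mathrm{Ind}(A)T$, the functor $x\mapsto xV$ is a continuous colocalisation. We define
$$LA=\mathrm{Ind}(A)V\subset\mathrm{Ind}(A)T\subset\mathrm{Ind}(A).$$
Both inclusions are continuous, and the objects $aV$, for $a\in A$, generate $LA$ under filtered colimits.

**Lemma 5.3.1.** *The category $LA$ is compactly assembled, and $L$ is a 2-functor to $\mathrm{CompAss}$. For $a\in A$, the formula $\gamma_a(t)=aV_t$ defines a path in $LA$. Every compact morphism of $LA$ factors through $\gamma_a(s)\to\gamma_a(1)$ for some $a$ and some $s<1$.*

*Proof.* The objects $aT$ are compact in $\mathrm{Ind}(A)T$, and every object there is a filtered colimit of them. So $\mathrm{Ind}(A)T$ is the Ind-completion of their full subcategory. Thus $LA$ is compactly assembled, and by Lemma 5.1.2(1) its compact morphisms are those that factor through some $aT$. Equivariant functors commute with the action of $\mathrm{Ind}(E)$, so $L$ is a subfunctor of $\mathrm{Ind}$ with values in $\mathrm{CompAss}$. The relations above show that $\gamma_a$ is a path.

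Write a compact morphism as a composite $x\to x'\to y$ of two compact morphisms. The second one factors through some $aV$. The resulting map $x\to aV$ is compact, so it factors through some $aV_s$ with $s<1$. ∎

**Proposition 5.3.2.** *The 2-functor $L$ is left adjoint to $R$.*

*Proof.* By coinduction, the category of maps $A\to R\mathcal M$ is the full subcategory of $\mathrm{Fun}(A,\mathcal M)$ on the functors $G$ with the following property:

(P) For each $a\in A$, there is a path $\gamma$ with $G(ae)\simeq\gamma(e^+)$, naturally in $e$.

Extend $G$ to a continuous functor on $\mathrm{Ind}(A)$. By the universal properties of a localisation and a colocalisation, restriction identifies the continuous functors that invert all the maps $x\to xT\leftarrow xV$ with the continuous functors on $LA$. It therefore suffices to show that (P) holds if and only if $G$ inverts these maps and $G|_{LA}$ preserves compact morphisms. The resulting equivalence is given by restriction along $LA\subset\mathrm{Ind}(A)$, so it is natural in both variables.

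Suppose that (P) holds. Then $G(aD)\simeq\gamma(\sup_{e\in D}e^+)$, naturally in $D\in\mathrm{Ind}(E)$. So $G$ inverts $a\to aT\leftarrow aV$, and by continuity it inverts these maps for all $x$. It sends $\gamma_a(s)\to\gamma_a(1)$ to $\gamma(s)\to\gamma(1)$, so it preserves compact morphisms by Lemma 5.3.1.

Conversely, if $G$ has these two properties, then $G(ae)\simeq G(aeV)=G\gamma_a(e^+)$, and $G\gamma_a$ is a path. ∎

**Proposition 5.3.3.** *The counit $\varepsilon\colon LR\mathcal M\to\mathcal M$ is an equivalence.*

*Proof.* The counit is the restriction of the continuous extension of $\gamma\mapsto\gamma(1)$. Let $\gamma$ be a path, and let $y\in LR\mathcal M$. Write $y$ as a filtered colimit of paths $\theta_j$ in $\mathrm{Ind}(R\mathcal M)$. Since $y\simeq yV$, we have
$$\mathrm{Map}(\gamma V,y)\simeq\lim_{k\in V}\operatorname{colim}_j\operatorname{colim}_{l\in V}\mathrm{Nat}(\gamma k,\theta_jl).$$
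By Lemma 5.1.2(3),
$$\mathrm{Map}(\gamma(1),\varepsilon y)\simeq\lim_{k\in V}\operatorname{colim}_j\operatorname{colim}_{l\in V}\mathrm{Map}(\gamma k(1),\theta_jl(1)).$$
The map that $\varepsilon$ induces between these spaces is evaluation at $1$.

Enlarge $V$ to the directed poset of all non-decreasing affine self-maps $l$ of $(0,1]$ with $l(1)<1$. Both $V$ and the constant maps are cofinal in this poset. For constant $l$, evaluation at $1$ is an equivalence, because $1$ is the terminal object of $(0,1]$. So the two mapping spaces agree.

The objects $\gamma V$ generate $LR\mathcal M$ under filtered colimits, so $\varepsilon$ is fully faithful. It is essentially surjective by Lemmas 5.1.4 and 5.1.2(4). ∎

### 5.4. The inverted maps

**Proposition 5.4.1.** *For a map $f\colon A\to B$ in $\mathrm{PSh}(BE)$, the functor $Lf$ is an equivalence if and only if $f\in W_{\tau_E}$.*

*Proof.* Suppose that $Lf$ is an equivalence. Let $k\prec l$, and choose $t$ with $k^+<t\le l^-$.

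For $b\in B$, the map $bk\to bl$ factors through $bV_t\in LB$. This object lies in the image of $\mathrm{Ind}(f)$, so it is a filtered colimit of objects $fa$. As $bk$ is compact in $\mathrm{Ind}(B)$, the map $bk\to bl$ factors through some $fa$. Thus $f$ is $\tau_E$-dense.

For $a,a'\in A$, thickening along $k\le l$ factors as
$$\mathrm{Map}(a,a')\to\mathrm{Map}(aV_t,a'V_t)\to\mathrm{Map}(ak,a'l).$$
This factorisation is compatible with $f$, and $f$ induces an equivalence on the middle term. Hence the map of arrows $\eta_f(a,a')\to\eta_f(ak,a'l)$ factors through an invertible arrow. The same then holds for all iterated diagonals, which are therefore locally surjective. So $f\in W_{\tau_E}$.

Conversely, let $f\in W_{\tau_E}$. Fix $a\in A$ and $y\in LA$, and write $y$ as a filtered colimit of objects $a_j\in A$. Choose a cofinal sequence $k_0\prec k_1\prec\cdots$ in $V$. For $P\in\mathrm{Corr}(A,A)$, put
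$$P_n=\operatorname{colim}_j\operatorname{colim}_{l\in V}P(ak_n,a_jl),\qquad\Theta(P)=\lim_nP_n .$$
The functors $P\mapsto P_n$ and $\Theta$ preserve finite limits. Moreover, $\Theta(\eta_f)$ is the map
$$\mathrm{Map}(aV,y)\to\mathrm{Map}(f(a)V,Lf(y)).$$
To see that $Lf$ is fully faithful, it thus suffices to show that $\Theta$ inverts local equivalences.

*Claim. If $\varphi\colon P\to Q$ is locally surjective, then the image in $Q_n$ of any point of $Q_{n+1}$ lifts to $P_n$.*

Represent the point by $q\in Q(ak_{n+1},a_jl)$, and choose $l'\in V$ with $l\prec l'$. For every $m\in E$, we have $k_n\le k_{n+1}m$ and $lm\le l'$. So $qm$ determines a component of $Q(ak_n,a_jl')$.

If $m\le m'$, then $qm$ and $qm'$ determine the same component as $q*(m\le m')$. Since $E$ is connected, the component does not depend on $m$. Taking $m=1$ shows that it represents the image of our point in $Q_n$. Taking $m\prec m'$ shows that it lies in the image of $\varphi$. This proves the claim.

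Now let $\varphi$ be a local equivalence, and fix a point of $\Theta(Q)$. Let $F_n$ be the fibre of $P_n\to Q_n$ over this point. The claim for $\varphi$ shows that each $F_n$ is non-empty. The claim for $\delta\varphi$ shows that each map $\pi_0F_{n+1}\to\pi_0F_n$ is constant. The images of these maps form a compatible system of components, so $\lim F_n$ is non-empty.

Thus $\Theta(\varphi)$ is surjective on components. The same applies to $\delta^n\Theta(\varphi)\simeq\Theta(\delta^n\varphi)$ for every $n$. So $\Theta(\varphi)$ is an equivalence of spaces, and $Lf$ is fully faithful.

Finally, every compact morphism of $LB$ factors through some $\gamma_b(s)\to\gamma_b(1)$ with $s<1$. Choose $k\prec l$ with $s\le k^+$. Then the morphism also factors through
$$bkV=\gamma_b(k^+)\to\gamma_b(l^+)=blV.$$
By density, this map factors through some $f(a)V$. Lemma 5.1.2(4) now shows that $Lf$ is essentially surjective. ∎

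*Proof of Theorem 3.* By Propositions 5.3.2 and 5.3.3, $R$ identifies $\mathrm{CompAss}$ with the presheaves that are local with respect to the maps inverted by $L$. By Proposition 5.4.1, these are the hypersheaves. They form a 2-topos by Theorems 3.3.6 and 2.1.1.

Every cospan in $\mathrm{CompAss}$ is the image under $L$ of a cospan $A\to C\leftarrow B$. Its oriented pullback is $L(A\downarrow_CB)$. Consider the functor
$$\mathrm{Ind}(A\downarrow_CB)\to\mathrm{Ind}(A)\downarrow_{\mathrm{Ind}(C)}\mathrm{Ind}(B).$$
It is fully faithful, because by $(*)$ the objects of $A\downarrow_CB$ are compact in the target.

An object $(x,y,\phi)$ of the target is a filtered colimit of objects $(a,y,\phi')$ with $a\in A$. Each of these is a filtered colimit of objects of $A\downarrow_CB$, since $\phi'$ factors through a finite stage of $y$. So the functor is an equivalence.

The action of $\mathrm{Ind}(E)$ on the target is componentwise. Hence the equivalence identifies $L(A\downarrow_CB)$ with the comma category $LA\downarrow_{LC}LB$. ∎

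### 5.5. The absence of points

**Definition 5.5.1.** An oriented topology is *unital* if, for every covering ideal $U$, the identity 2-morphisms in $U$ generate a covering ideal.

**Lemma 5.5.2.** *If the reflection $L'$ onto a subtopos of $\mathrm{PSh}(\mathbb S)$ preserves pullbacks, then $\tau_{L'}$ is unital.*

*Proof.* Let $U$ cover $s$. Then $L'$ inverts the full subobject $s\times_{s^{[1]}}U\subset s$, which consists of the maps $k$ with $\mathrm{id}_k\in U$. By Proposition 4.2.2, its inclusion is $\tau_{L'}$-dense. Density at $\mathrm{id}_s$ is the required statement. ∎

A subtopos and its hypercompletion have the same topology. Theorem 4 is therefore a consequence of the following result. Here a 2-topos is *trivial* if all of its objects are initial.

**Theorem 5.5.3.** *Let $\mathbb D\subset\mathrm{PSh}(\mathbb S)$ be a subtopos whose topology is unital. If there is a morphism of 2-topoi $\mathrm{CompAss}\to\mathbb D$, then $\mathbb D$ is trivial.*

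*Proof.* Let $L'$ be the reflection onto $\mathbb D$, and put $0=L'\varnothing$. Since $L'$ preserves products, $x\times0\simeq0$ for all $x\in\mathbb D$. So any object that maps to $0$ is a retract of $0$, and hence initial.

Let $F$ be the composite $\mathrm{PSh}(BE)\to\mathrm{CompAss}\to\mathbb D$. For $r\in(0,1)$, consider the full subobjects
$$E_{\le r}=\{e\mid e^+\le r\},\qquad E_{\ge r}=\{e\mid e^-\ge r\}$$
of $E$. Denote the images under $F$ of $E$, $E_{\le r}$ and $E_{\ge r}$ by $Y$, $Y_{\le r}$ and $Y_{\ge r}$. We regard them as presheaves on $\mathbb S$.

The oriented pullback $E_{\ge r}\downarrow_EE_{\le r}$ is empty, so $Y_{\ge r}\downarrow_YY_{\le r}\simeq0$. On the other hand, the image of $\coprod_rE_{\le r}\downarrow_EE_{\ge r}$ in $E^{[1]}$ is an ideal that contains $\Sigma$. So $F$ inverts the inclusion of this image, and
$$\coprod_rY_{\le r}\downarrow_YY_{\ge r}\longrightarrow Y^{[1]}$$
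is a cover in $\mathbb D$.

Let $I$ be the ideal of $Y$ generated by the morphisms $y_1\to y_2$ with $y_1\in Y_{\le r}$ and $y_2\in Y_{\ge r}$ for some $r$. The cover above factors through $L'I$. Hence $L'$ inverts $I\subset Y^{[1]}$.

Let $y\in Y(s)$. By Lemma 4.2.1 and unitality, $s$ is covered by the ideal $U$ generated by the identities of those maps $k\colon t\to s$ for which $\mathrm{id}_{yk}\in I$. For such a map $k$, the identity of $yk$ factors through some $y_1\to y_2$ as above. The composite $y_2\to yk\to y_1$ then defines a map
$$t\to Y_{\ge r}\downarrow_YY_{\le r}\simeq0.$$

Every 2-morphism in $U$ is therefore defined on an object $t'$ that maps to $0$. For such $t'$, the object $L'(t'^{[1]})$ is initial, which means that the empty ideal covers $t'$. By (T3), the empty ideal covers $s$. So $L's$, being a retract of $L'(s^{[1]})$, is initial.

This holds for every $y\colon s\to Y$. Lemma 2.1.3(3) now shows that $L'$ inverts $\varnothing\subset Y$, so $Y\simeq0$.

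The map $E\to *$ is a cover. Its image under $F$ is the fully faithful map $0\to *$, which is therefore an equivalence. Hence $x\simeq x\times0\simeq0$ for all $x\in\mathbb D$. ∎
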